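\documentclass[10pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[final]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}

\title[KdV spatial analyticity for large times]{The long-time limit of the radius of spatial analyticity for the KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the radius of spatial analyticity of a solution to the Korteweg-de Vries equation on the line stays bounded away from zero for all time, and we compute its limit as $t\to\pm\infty$. This replaces the decaying lower bounds of Selberg and da Silva, Tesfahun, and Huang and Wang by a sharp result.
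\end{abstract}

\maketitle

\section{Introduction}

This paper concerns real-valued solutions of the Korteweg-de Vries (KdV) equation on the line,
\begin{equation}\label{kdv}
\begin{cases}
u_t+u_{xxx}+uu_x=0, \qquad t,x\in\R,\\
u(x,0)=u_0(x).
\end{cases}
\end{equation}
The datum is taken from a Gevrey space $G^{\sigma,s}$, with norm
\[
\norm{f}_{G^{\sigma,s}}=\big\Vert e^{\sigma|\xi|}(1+|\xi|)^s\hat f(\xi)\big\Vert_{L^2_\xi}.
\]
For $\sigma>0$, the Paley-Wiener theorem identifies $G^{\sigma,s}$ with the functions that extend holomorphically to the strip $S_\sigma=\{z\in\C:|\im z|<\sigma\}$ with uniformly bounded $H^s$ norms on horizontal lines. Such functions lie in $H^\infty=\bigcap_nH^n(\R)$, so the solution is global and smooth \cite{BS}. Its radius of analyticity is
\[
\sigma(t)=\sup\{\sigma\ge0: u(t)\in G^{\sigma,0}\},
\]
and the problem is to describe $\sigma(t)$ for large $|t|$.

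Kato and Masuda \cite{KM} showed that $\sigma(t)$ remains positive, and Gruji\'c and Kalisch \cite{GK} showed that the initial space is preserved for a short time. Bona, Gruji\'c and Kalisch \cite{BGK} obtained $\sigma(t)\ge c|t|^{-12}$ for large $|t|$. Using an almost conservation law, Selberg and da Silva \cite{SdS} improved this to $c|t|^{-4/3-\varepsilon}$. Tesfahun \cite{Te} removed the $\varepsilon$, and Huang and Wang \cite{HW} reached $c|t|^{-1/4}$, which to our knowledge is the best bound available (see also the account in \cite{AK}). Bounds independent of time are known in the presence of damping \cite{MW}, and in the periodic case, where Kappeler and P\"oschel \cite{KP} used Birkhoff coordinates. The expectation that integrability should keep the radius away from zero is recorded in \cite{YW}. Our first result confirms it for \eqref{kdv}.

\begin{thm}\label{uniform}
Let $\sigma_0>0$ and $s\in\R$. There is a constant $c=c(\sigma_0,s)>0$ such that for every $u_0\in G^{\sigma_0,s}$ we have
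\[
u\in C(\R,G^{\sigma_*,s}),\qquad \sup_{t\in\R}\norm{u(t)}_{G^{\sigma_*,s}}<\infty,\qquad\text{where}\quad\sigma_*=\frac{c}{(1+\norm{u_0}_{G^{\sigma_0,s}})^{1/2}}.
\]
The exponent $1/2$ cannot be lowered.
\end{thm}

The finer behaviour of $\sigma(t)$ is governed by two conserved numbers. Put $q=-u/6$, so that $q_t+q_{xxx}-6qq_x=0$, and define $\kappa\ge0$ by
\[
-\kappa^2=\inf\operatorname{spec}L_q,\qquad L_q=-\partial_x^2+q.
\]
The classical conserved quantities of the equation \cite{MGK,ZF} are
\begin{equation}\label{In}
I_n=(-1)^n\sum_{j+l=2n}\int_\R a_ja_l\,dx,\qquad a_0=q,\quad a_{n+1}=\partial_xa_n-\sum_{j+l=n-1}a_ja_l.
\end{equation}
For example, $I_0=\int q^2$ and $I_1=\int (q_x^2+2q^3)$. We define $\rho\in[0,\infty]$ by
\[
\frac1{2\rho}=\limsup_{n\to\infty}\left(\frac{|I_n|}{(2n)!}\right)^{1/(2n)}.
\]
Both $\kappa$ and $\rho$ are computed from $u_0$. Our second result says that the solution always continues to $S_\rho$, provided we allow poles.

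\begin{thm}\label{mero}
Let $u_0\in G^{\sigma_0,s}$ with $\sigma_0>0$. Then $\rho\ge\sigma_0$, and for each $t\in\R$ there is a holomorphic function $\tau$ on $S_\rho$, positive on $\R$, such that
\[
u(\cdot,t)=12(\log\tau)''.
\]
It has finitely many zeros in each $S_r$ with $r<\rho$, and $\sigma(t)$ is the minimum of $\rho$ and the distance from the zeros of $\tau$ to the real line.
\end{thm}

In particular $\rho=\sigma(0)$, unless $u_0$ extends meromorphically beyond $S_{\sigma(0)}$ and has a double pole on the boundary of that strip. The main result is the following, in which $\pi/(2\kappa)=\infty$ if $\kappa=0$.

\begin{thm}\label{limit}
Let $u_0\in G^{\sigma_0,s}$ with $\sigma_0>0$. Then
\[
\lim_{t\to\pm\infty}\sigma(t)=\sigma_\infty:=\min\left\{\rho,\frac{\pi}{2\kappa}\right\}\ \ge\ \min\left\{\sigma_0,\frac{\pi}{2\kappa}\right\}.
\]
Moreover, for each $\sigma<\sigma_\infty$ there is a $T$ such that $\sup_{|t|\ge T}\norm{u(t)}_{G^{\sigma,s}}<\infty$.
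\end{thm}

The number $\pi/(2\kappa)$ is the radius of analyticity of the tallest soliton contained in the datum. Thus solitons are the only cause of a lasting loss of analyticity. Such a loss does occur (Remark \ref{examples}), so the question raised in \cite{HW}, whether $u(t)$ always remains in the initial space, has a negative answer.

Our data need not decay faster than a general $L^2$ function. Hence $L_q$ may have infinitely many eigenvalues, as well as embedded singular spectrum, and the classical asymptotics \cite{ES} are not available. We prove the following substitute, which does not require analyticity.

\begin{thm}\label{profiles}
Let $u_0\in H^\infty$ and $|x_n|+|t_n|\to\infty$. Along a subsequence, $u(x_n+\cdot,t_n)$ converges in $C^\infty_{\rm loc}(\R)$ either to zero or to a single soliton
\[
12\mu^2\sech^2(\mu(x-x_*)).
\]
In the latter case $-\mu^2<0$ is an eigenvalue of $L_{-u_0/6}$, and $x_n/t_n\to4\mu^2$ along the subsequence.
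\end{thm}

The proofs use all the $I_n$ at once, as do Killip, Vi\c{s}an and Zhang \cite{KVZ} at low regularity. In section \ref{multi} we estimate $I_n$ by means of Simon's $A$-function \cite{Si}. Trace formulas, used in the manner of Deift and Killip \cite{DK}, then force a generalized reflection coefficient to decay exponentially. In section \ref{tausec} we show that this decay controls $\tau$ in complex discs, by combining exponential Herglotz representations as in \cite{GS} with Gelfand-Levitan theory. Theorems \ref{uniform} and \ref{mero} follow in section \ref{unifsec}. Related meromorphy results are due to Deift and Trubowitz \cite{DT} and Rybkin \cite{Ry2} for rapidly decaying data, and to Marchenko \cite{Ma} for reflectionless potentials.

Theorem \ref{profiles} is proved in section \ref{profsec}. Its key step is that limit profiles are reflectionless. This is modelled on Remling's theorem for translations \cite{Re1}. Kotani \cite{Ko} has a result of this type for the KdV flow with special data; see also the discussion in \cite{Re2}. Theorem \ref{limit} is deduced in section \ref{limitsec}.

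\section{Function spaces and Weyl functions}

By a \emph{potential} we mean a real-valued $q\in H^\infty$. If $q$ is holomorphic near $\overline{S_\sigma}$, we write
\[
N_p(\sigma)=\sup_{|y|\le\sigma}\norm{q(\cdot+iy)}_{L^p}.
\]
By Plancherel and Cauchy-Schwarz, $N_2(\sigma)\le\norm q_{G^{\sigma,0}}$, and for $0\le\sigma'<\sigma$
\begin{equation}\label{embedding}
\norm q_{G^{\sigma',s'}}+N_2(\sigma')+N_\infty(\sigma')\le C_{\sigma,\sigma',s,s'}\norm q_{G^{\sigma,s}}.
\end{equation}
We use two known facts about \eqref{kdv}. For $u_0\in H^\infty$ the solution is smooth in $t$ and bounded on $\R$ with values in each $H^n$ \cite{BS}. If $\sigma(0)>0$, then $\sigma(t)>0$ for all $t$ \cite[Theorem 2]{SdS}.

A \emph{Herglotz function} is a holomorphic map of the upper half-plane $\C_+$ into itself. Its logarithm has imaginary part in $(0,\pi)$. After a conformal map to the disc, the norm of the logarithm in the Hardy space $\mathcal H^2$ is therefore controlled by its value at one point. This gives the first two parts of the next lemma. The third is the exponential Herglotz representation; see \cite{GS}.

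\begin{lem}\label{herglotz}
Let $\Phi$, $\Phi_0$, $\Phi_j$ be Herglotz functions.
\begin{enumerate}
\item $\log\Phi$ has boundary values a.e. In any half-disc based on $\R$, it is the Poisson integral of its values on the boundary.
\item If $\Phi_j\to\Phi$ in $\C_+$, then $\log\Phi_j\to\log\Phi$ weakly in $L^2$ of bounded intervals.
\item Suppose that $\eta=\pi^{-1}(\arg\Phi-\arg\Phi_0)$ is in $L^1(\R)$ and vanishes near $-\infty$, and that $\Phi/\Phi_0\to1$ as $\lambda\to-\infty$. Then
\[
\log\frac{\Phi(\lambda)}{\Phi_0(\lambda)}=\int_\R\frac{\eta(v)}{v-\lambda}\,dv.
\]
\end{enumerate}
\end{lem}

For a potential $q$, the essential spectrum of $L_q$ is $[0,\infty)$, and the negative spectrum consists of simple isolated eigenvalues. For $\lambda\notin[0,\infty)$ the equation $L_q\psi=\lambda\psi$ has nonzero solutions $\psi_\pm$, unique up to a constant factor, which lie in $H^1$ near $\pm\infty$. They have no zeros if $\lambda\notin\R$. The Weyl functions are
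\[
m_\pm(x,\lambda)=\pm\frac{\psi_\pm'(x)}{\psi_\pm(x)},\qquad\text{and we put}\quad M=m_++m_-.
\]
The following properties are classical; see \cite[Chapter 9]{Tes} and \cite{Re1,Si}. From now on $X=1/(2p)$.

\begin{lem}\label{weyl}
Let $q$ be a potential and $x\in\R$.
\begin{enumerate}
\item $m_\pm(x,\cdot)$ are Herglotz functions, meromorphic in $\C\setminus[0,\infty)$ and real on the negative axis. The kernel of $(L_q-\lambda)^{-1}$ equals $-1/M(x,\lambda)$ at $(x,x)$. In particular $M<0$ for $\lambda<-\kappa^2$.
\item If uniformly bounded potentials $q_j$ converge locally uniformly to $q$, then their Weyl functions converge locally uniformly in $\C_+$, and $L_{q_j}\to L_q$ in the strong resolvent sense.
\item If $p^2>\norm q_{L^\infty}$, then $m_\pm(x,-p^2)\le-(p^2-\norm q_{L^\infty})^{1/2}$. As $p\to+\infty$ there is an asymptotic expansion
\[
m_\pm(x,-p^2)\sim-p-\sum_{n\ge0}(\pm1)^na_n(x)X^{n+1}.
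\]
\end{enumerate}
\end{lem}

The recursion in \eqref{In} says that $\omega=\sum a_nX^{n+1}$ formally solves the Riccati equation
\begin{equation}\label{riccati}
-\omega'+X^{-1}\omega+\omega^2=q.
\end{equation}
Its first terms give
\begin{equation}\label{Mexp}
M(x,-p^2)\sim-2p\left(1+2qX^2+2(q''-q^2)X^4+\cdots\right).
\end{equation}

Following \cite{Ry1,Re2}, we use boundary values to define, for a.e.\ $\lambda>0$,
\begin{equation}\label{Rdef}
R(\lambda)=\left|\frac{\overline{m_+}+m_-}{m_++m_-}\right|\le1,\qquad
\ell(\lambda)=\log\frac1{1-R^2}=\log\frac{|M|^2}{4\im m_+\im m_-}.
\end{equation}
The value of $R$ is unchanged when one real M\"obius map is applied to both $m_+$ and $-m_-$. In particular it does not depend on $x$. For $q\in C_c^\infty$, taking $x$ outside the support shows that $R$ is the modulus of the usual reflection coefficient.

\begin{lem}\label{trace}
For every potential and every $n\ge0$,
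\[
\frac2\pi\int_0^\infty(2k)^{2n+2}\ell(k^2)\,dk\le|I_n|+(2\kappa)^{2n}I_0.
\]
\end{lem}

\begin{proof}
If $q\in C_c^\infty$ has eigenvalues $-\kappa_j^2$, the trace formulas of \cite{ZF} read
\[
I_n=\frac2\pi\int_0^\infty(2k)^{2n+2}\ell(k^2)\,dk+(-1)^n\frac2{2n+3}\sum_j(2\kappa_j)^{2n+3}.
\]
The case $n=0$ gives $\frac23\sum(2\kappa_j)^3\le I_0$, and the inequality follows since $\kappa_j\le\kappa$.

In general, approximate $q$ in $H^\infty$ by $q_j\in C_c^\infty$. The right side of the inequality converges, so it suffices to show that $\int\phi\,\ell\le\liminf\int\phi\,\ell_j$ for $0\le\phi\in C_c(0,\infty)$. We use the last expression in \eqref{Rdef}. The integrals $\int\phi\log|M_j|$ converge by Lemmas \ref{weyl}(2) and \ref{herglotz}(2). For the other two terms we use the semicontinuity of entropy \cite[Section 5]{KS}: if positive measures converge vaguely, and $w_j$, $w$ are the densities of the absolutely continuous parts of the measures and of their limit, then $\limsup\int\phi\log w_j\le\int\phi\log w$. Applied to the measures representing the Weyl functions, this bounds $\limsup\int\phi\log\im m_{\pm,j}$ by $\int\phi\log\im m_\pm$, as required.
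\end{proof}

Finally, let $q=-u/6$ with $u_0\in H^\infty$. The KdV equation is the compatibility condition for the Lax system
\begin{equation}\label{lax}
\psi_{xx}=(q-\lambda)\psi,\qquad\psi_t=(2q+4\lambda)\psi_x-q_x\psi.
\end{equation}
Written for $\Psi=(\psi,\psi_x)$, this is a pair of first order systems. The coefficient matrices are trace-free, polynomial in $\lambda$, real for real $\lambda$, and bounded in $(x,t)$. Hence Wronskians are independent of $(x,t)$, and for $\lambda$ in a bounded set
\begin{equation}\label{gronwall}
|\Psi(x,t)|\le e^{C|t|}|\Psi(x,0)|\le e^{C(|x|+|t|)}|\Psi(0,0)|.
\end{equation}
The first inequality shows that \eqref{lax} carries the solutions $\psi_\pm$ at time $0$ to those at time $t$, and eigenfunctions to eigenfunctions. So the spectrum and $\kappa$ are conserved. The $L^2$ norm of a real eigenfunction is conserved as well, because its square has derivative $-4\int q_x\psi^2=8\int(\psi_{xx}+\lambda\psi)\psi_x=0$.

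\section{Multilinear estimates}\label{multi}

The estimate below has the exact exponential rate in $n$. It is also important that the terms of degree three and higher require only an $L^3$ bound.

\begin{lem}\label{multilinear}
Let $\sigma>0$, and let the potential $q$ be holomorphic near $\overline{S_\sigma}$ with $N_\infty(\sigma)\le K$. Then
\begin{align}
|I_n|&\le\frac{(2n+1)!}{(2\sigma)^{2n}}\,e^{4\sigma\sqrt K}N_2(\sigma)^2,\label{L2est}\\
\left|I_n-\norm{q^{(n)}}_{L^2}^2\right|&\le\frac{(2n+1)!}{(2\sigma)^{2n}}\,16\sigma^2e^{4\sigma\sqrt K}N_3(\sigma)^3.\label{L3est}
\end{align}
Moreover, $A(z,\alpha)=\sum_na_n(z)\alpha^n/n!$ is holomorphic for $z\in S_{\sigma/2}$ and $|\alpha|<\sigma/2$.
\end{lem}

\begin{proof}
Put $A_0(z,\alpha)=q(z+\alpha)$ and define recursively
\[
P_j(z,\alpha)=\sum_{i+l=j}\int_0^\alpha A_i(z,\beta)A_l(z,\alpha-\beta)\,d\beta,\qquad
A_{j+1}(z,\alpha)=-\int_0^\alpha P_j(z+\alpha-\beta,\beta)\,d\beta.
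\]
Let $c_j$ be the Catalan numbers, so that $c_0=1$ and $c_{j+1}=\sum_{i+l=j}c_ic_l\le4^j$. Substituting $\beta=v\alpha$ with $v\in[0,1]$, we find by induction that
\[
A_j=(-1)^j\alpha^{2j}\int\prod_{i=0}^{j}q(z+\theta_i\alpha)\,d\nu_j'(\theta),\qquad
P_j=(-1)^j\alpha^{2j+1}\int\prod_{i=0}^{j+1}q(z+\theta_i\alpha)\,d\nu_j(\theta).
\]
Here $\nu_j'$ and $\nu_j$ are positive measures on $[0,1]^{j+1}$ and $[0,1]^{j+2}$, of mass $c_j/(2j)!$ and $c_{j+1}/(2j+1)!$ respectively. So $A=\sum A_j$ and $P=\sum P_j$ converge uniformly in the stated region, and they satisfy Simon's equation
\[
\partial_\alpha A=\partial_zA-P,\qquad P(z,\alpha)=\int_0^\alpha A(z,\beta)A(z,\alpha-\beta)\,d\beta,\qquad A(z,0)=q(z).
\]
Comparing Taylor coefficients with \eqref{In}, we get $\partial_\alpha^nA(z,0)=a_n(z)$ and $\partial_\alpha^{2n+1}P(z,0)=\sum_{j+l=2n}a_ja_l$. Therefore $I_n=\sum_{j=0}^nI_{n,j}$, where
\[
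I_{n,j}=(-1)^{n+j}\frac{(2n+1)!}{(2n-2j)!}\int\!\!\int_\R\partial_\alpha^{2n-2j}\Big|_{\alpha=0}\prod_{i=0}^{j+1}q(x+\theta_i\alpha)\,dx\,d\nu_j(\theta).
\]
The quadratic term is $I_{n,0}=(-1)^n\sum_{i+l=2n}\int q^{(i)}q^{(l)}=\norm{q^{(n)}}_{L^2}^2$.

By translation invariance in $x$ we may replace every $\theta_i$ by $\theta_i-\frac12$. The arguments of $q$ then stay in $\overline{S_\sigma}$ for $|\alpha|\le2\sigma$. Cauchy's formula on the circle $|\alpha|=2\sigma$ and H\"older's inequality give, for integers $2\le p\le j+2$,
\[
|I_{n,j}|\le\frac{(2n+1)!}{(2\sigma)^{2n}}\,\frac{(4\sigma)^{2j}}{(2j+1)!}\,N_p(\sigma)^pK^{j+2-p}.
\]
Summing over $j\ge0$ with $p=2$ gives \eqref{L2est}. Summing over $j\ge1$ with $p=3$ gives \eqref{L3est}.
\end{proof}

We draw two consequences for potentials which satisfy, for some $B,b>0$,
\begin{equation}\label{Ibound}
|I_n|\le B\,\frac{(2n+1)!}{(2b)^{2n}}\qquad\text{for all }n\ge0.
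\end{equation}
This condition is preserved by the flow, and it holds with some $B$ whenever $b<\rho$.

\begin{cor}\label{Rdecay}
If \eqref{Ibound} holds and $0<r<b$, then
\[
\int_0^\infty k^2e^{4rk}R(k^2)^2\,dk\le C_{r,b}\,Be^{4b\kappa},\qquad
\int_0^\infty ke^{2rk}R(k^2)\,dk\le C_{r,b}\,B^{1/2}e^{2b\kappa}.
\]
\end{cor}

\begin{proof}
Multiplying the inequality of Lemma \ref{trace} by $(2r)^{2n}/(2n)!$ and summing, we get
\[
\frac8\pi\int_0^\infty k^2\cosh(4rk)\ell(k^2)\,dk\le B\sum_n(2n+1)(r/b)^{2n}+B\cosh(4r\kappa).
\]
Since $R^2\le\ell$, this is the first estimate. The second follows by Cauchy-Schwarz from the first, applied with $(r+b)/2$ in place of $r$.
\end{proof}

\begin{cor}\label{upgrade}
Suppose that \eqref{Ibound} holds, and that $q$ is holomorphic in $S_b$ with $|q|\le K$. Then $\norm q_{G^{\sigma,s}}\le C(B,K,b,\sigma,s)$ for all $\sigma<b$ and $s\in\R$.
\end{cor}

\begin{proof}
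Let $b_j=b(1-(3/4)^j)$. By \eqref{embedding} it suffices to bound $\norm q_{G^{b_j,0}}$ for each $j$, and we do so by induction. For $j=0$ we use $I_0\le B$.

Suppose the bound holds for $j$. Let $y=b_j+\theta(b-b_j)$ with $0<\theta\le1/3$. Since $\log|q|$ is subharmonic and bounded above in the strip $b_j<\im z<b$,
\[
\log|q(x+iy)|\le\theta\log K+(1-\theta)\int\log|q(x'+ib_j)|\,\mathcal P(x-x')\,dx',
\]
where $\mathcal P$ is a probability density. Jensen's inequality gives
\[
\int|q(x+iy)|^{2/(1-\theta)}\,dx\le K^{2\theta/(1-\theta)}N_2(b_j)^2.
\]
As $2/(1-\theta)\le3$, it follows that $\int|q(x+iy)|^3\,dx\le KN_2(b_j)^2$. The same bound is trivial for $0\le y\le b_j$, and it extends to negative $y$ by symmetry. Hence $N_3(b')^3\le KN_2(b_j)^2$ for $b'=b_j+(b-b_j)/3$.

Now \eqref{L3est} and \eqref{Ibound} give $\norm{q^{(n)}}_{L^2}^2\le C(2n+1)!\,(2b')^{-2n}$. Since $b_{j+1}<b'$,
\[
\frac1{2\pi}\int\cosh(2b_{j+1}\xi)|\hat q(\xi)|^2\,d\xi=\sum_n\frac{(2b_{j+1})^{2n}}{(2n)!}\norm{q^{(n)}}_{L^2}^2\le C.\qedhere
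\]
\end{proof}

\section{Continuation of the tau function}\label{tausec}

For a potential $q$ we define
\[
\tau_q(z)=\exp\left(-\frac12\int_0^z(z-y)q(y)\,dy\right),\qquad z\in\R,
\]
so that $q=-2(\log\tau_q)''$. In the next theorem the hypothesis is invariant under translations of $q$, and the bound does not depend on the width of the strip in which $q$ is assumed analytic.

\begin{thm}\label{tau}
Let the potential $q$ be holomorphic and bounded in some strip, and suppose that for some $r,\Lambda>0$
\begin{equation}\label{hyp}
r^2\kappa^2+r^2\int_0^\infty ke^{2rk}R(k^2)\,dk\le\Lambda.
\end{equation}
Then $\tau_q$ extends holomorphically to the disc $|z|<r$, and for each $\theta<1$ we have $|\tau_q(z)|\le C(\Lambda,\theta)$ when $|z|\le\theta r$.
\end{thm}

Replacing $q$ by $r^2q(r\,\cdot)$, we may assume that $r=1$. The proof then consists of two lemmas. Both use the norms
\[
\Big\Vert\sum_{n\ge0}f_nX^n\Big\Vert_\delta=\sum_{n\ge0}|f_n|\frac{\delta^n}{n!}
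\]
on formal power series. These are submultiplicative, so $\norm{e^f}_\delta\le\exp\norm f_\delta$.

\begin{lem}\label{coeff}
If \eqref{hyp} holds with $r=1$, then $|a_n(x)|\le C(\Lambda)(n+3)!$ for all $n\ge0$ and $x\in\R$.
\end{lem}

\begin{proof}
Fix $x$, and let $p=\sqrt{-\lambda}$ with $\re p>0$. Besides $M$ we consider the Herglotz functions
\[
\Phi_h=-\frac1{m_+-h}-\frac1{m_-+h},\qquad h=\pm1.
\]
We compare $M$ with $\Phi_0=-2p$, and $\Phi_h$ with $\Phi_0=2/p$. In both cases $\Phi_0$ is a Herglotz function with argument $\pi/2$ on $(0,\infty)$, and the quotient tends to $1$ as $\lambda\to-\infty$.

Each of the three functions has the form $\Phi=\gamma(m_+)-\gamma(-m_-)$ for a real M\"obius map $\gamma$. By the invariance of $R$,
\[
|\re\Phi|\le\big|\overline{\gamma(m_+)}-\gamma(-m_-)\big|=R|\Phi|\qquad\text{a.e.\ on }(0,\infty).
\]
So $\eta=\pi^{-1}(\arg\Phi-\arg\Phi_0)$ satisfies $|\eta|\le R/2$ on $(0,\infty)$, and $|\eta|\le1$ everywhere. Suppose that $\eta=0$ on $(-\infty,-p_0^2)$. By Lemma \ref{herglotz}(3), $\log(\Phi/\Phi_0)$ then has the asymptotic expansion
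\[
f=\sum_{j\ge0}(2X)^{2j+2}\int(-v)^j\eta(v)\,dv
\]
as $p\to+\infty$, and
\begin{equation}\label{fbound}
\norm f_1\le\int\frac{\cosh(2|v|^{1/2})-1}{|v|}|\eta(v)|\,dv\le2\int e^{2|v|^{1/2}}|\eta(v)|\,dv\le2p_0^2e^{2p_0}+2\Lambda.
\end{equation}

For $M$ we may take $p_0=\kappa$. Thus $M\sim-X^{-1}e^f$ with $\norm f_1\le C(\Lambda)$. By \eqref{Mexp} we have $f=2q(x)X^2+\cdots$, and since $x$ is arbitrary, $\norm q_{L^\infty}\le C(\Lambda)$.

For $\Phi_h$ we may now take $p_0^2=\norm q_{L^\infty}+1$, since $m_\pm<-1$ for $p>p_0$ by Lemma \ref{weyl}(3). Thus $\Phi_h\sim4Xe^{f_h}$ with $\norm{f_h}_1\le C(\Lambda)$, and
\[
(m_+-h)(m_-+h)=-M/\Phi_h\sim\tfrac14X^{-2}e^{f-f_h}.
\]
The left sides for $h=1$ and $h=-1$ differ by $2(m_+-m_-)$. Hence
\[
X^2m_+\sim-\tfrac12Xe^f+\tfrac1{16}\left(e^{f-f_1}-e^{f-f_{-1}}\right).
\]
The series on the right has $\norm\cdot_1$ norm at most $C(\Lambda)$, and its coefficient of $X^{n+3}$ is $-a_n(x)$.
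\end{proof}

The second lemma is the Gelfand-Levitan determinant formula expressed through the $A$-function; compare \cite{AMR}. We include a proof.

\begin{lem}\label{GL}
Let the potential $q$ be holomorphic and bounded in some strip, and put
\[
F(y,y')=-\frac12\int_{|y-y'|/2}^{(y+y')/2}A(0,\alpha)\,d\alpha.
\]
Then for all sufficiently small $z>0$,
\begin{equation}\label{fredholm}
\tau_q(z)=\sum_{n\ge0}\frac{z^n}{n!}\int_{[0,1]^n}\det\big[F(zy_i,zy_j)\big]_{i,j=1}^n\,dy.
\end{equation}
\end{lem}

\begin{proof}
By the last part of Lemma \ref{multilinear}, there is a $\delta>0$ such that $\norm{\omega(x)}_\delta$ is bounded for complex $|x|<\delta$. The same is then true of
\[
\chi(x)=\exp\Big(-\int_0^x\omega\Big)=1+\sum_{n\ge0}\chi_n(x)X^{n+1}.
\]
From \eqref{riccati} we get $\chi''-X^{-1}\chi'=q\chi$. Thus
\[
\chi_0'=-q,\qquad\chi_{n+1}'=\chi_n''-q\chi_n,\qquad\chi_n(0)=0,\qquad\chi_n'(0)=-a_n(0).
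\]
It follows that $w(x,y)=\frac12\sum_n\chi_n(x)\big(\frac{y-x}2\big)^n/n!$ is analytic near the origin. With subscripts denoting partial derivatives, it satisfies
\[
w_{11}-w_{22}=q(x)w,\qquad w(0,y)=0,\qquad w_1(0,y)=-\tfrac12A(0,y/2),
\]
and its restriction to the diagonal is $d(y):=w(y,y)=-\frac12\int_0^yq$.

We claim that for small $0\le y\le y'$,
\begin{equation}\label{factor}
F(y,y')=w(y,y')+U(y,y'),\qquad U(y,y')=\int_0^yw(x,y)w(x,y')\,dx.
\end{equation}
Differentiation gives
\begin{multline*}
U_{11}-U_{22}=\big(d'(y)+w_2(y,y)\big)w(y,y')+d(y)w_1(y,y')\\
+\int_0^y\big[w_{22}(x,y)w(x,y')-w(x,y)w_{22}(x,y')\big]\,dx.
\end{multline*}
In the integral we may replace $w_{22}$ by $w_{11}$, and it then equals $w_1(y,y)w(y,y')-d(y)w_1(y,y')$. Hence $U_{11}-U_{22}=2d'(y)w(y,y')=-q(y)w(y,y')$. So $w+U$ solves the free wave equation, with Cauchy data $0$ and $-\frac12A(0,y'/2)$ at $y=0$. Now \eqref{factor} is d'Alembert's formula.

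On $L^2(0,z)$, let $W$ be the Volterra operator $Wf(x)=\int_x^zw(x,y)f(y)\,dy$. Then \eqref{factor} says that $1+F=(1+W^*)(1+W)$, and it also gives $\int_0^zF(y,y)\,dy=\int_0^zd(y)\,dy+\tr W^*W$. We use three standard facts on regularized determinants \cite[Chapter 9]{Si2}. The Fredholm series \eqref{fredholm} equals $\det_2(1+F)\exp\int_0^zF(y,y)\,dy$. We have
\[
{\det}_2(1+F)={\det}_2(1+W^*)\,{\det}_2(1+W)\,e^{-\tr W^*W}.
\]
Finally, $\det_2(1+W)=\det_2(1+W^*)=1$, since $W$ is quasinilpotent. So the series equals $\exp\int_0^zd(y)\,dy=\tau_q(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tau}]
By Lemma \ref{coeff}, $A(0,\cdot)$ is holomorphic in the unit disc and bounded by $C(\Lambda,\theta)$ for $|\alpha|\le\theta$. For $y,y'\in[0,1]$, the function
\[
z\mapsto F(zy,zy')=-\frac12\int_{z|y-y'|/2}^{z(y+y')/2}A(0,\alpha)\,d\alpha
\]
therefore has the same properties. By Hadamard's inequality, the $n$th term of \eqref{fredholm} is at most $n^{n/2}C(\Lambda,\theta)^n/n!$ for $|z|\le\theta$. So the series is holomorphic in the unit disc and obeys the stated bound. It agrees with $\tau_q$ on $(-1,1)$, because both are real analytic there.
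\end{proof}

\begin{cor}\label{compact}
Let $q_j$ satisfy the hypotheses of Theorem \ref{tau} with the same $r$ and $\Lambda$, and suppose that $q_j$ converges in $L^2_{\rm loc}$ to a potential $Q$. Then $\tau_{q_j}\to\tau_Q$ locally uniformly in $|z|<r$. If $Q$ is holomorphic in $|z|<r$ and $b<r$, then for large $j$ the $q_j$ are holomorphic and uniformly bounded in $|z|\le b$.
\end{cor}

\begin{proof}
The $\tau_{q_j}$ converge on $(-r,r)$, so the first claim follows from Vitali's theorem. If $Q$ is holomorphic in the disc, then $\tau_Q$ has no zeros there, and we use $q_j=-2(\tau_{q_j}'/\tau_{q_j})'$.
\end{proof}

\section{Proof of Theorems \ref{uniform} and \ref{mero}}\label{unifsec}

Let $u_0\in G^{\sigma_0,s}$ and $q=-u/6$. By \eqref{embedding} and \eqref{L2est}, we have $\sigma(t)\le\rho$ for all $t$, and in particular $\rho\ge\sigma_0$. Since $\kappa$ and the $I_n$ are conserved, Corollary \ref{Rdecay} shows the following.
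\begin{equation}\label{orbit}
\text{For each $r<\rho$, all $q(x+\cdot,t)$ with $(x,t)\in\R^2$ satisfy \eqref{hyp} with the same $\Lambda$.}
\end{equation}

\subsection{Meromorphic continuation}
Fix $t$ and let $\tau=\tau_{q(\cdot,t)}$. The tau function of $q(x+\cdot,t)$ differs from $\tau(x+\cdot)$ by the exponential of an affine function. By \eqref{orbit} and Theorem \ref{tau}, $\tau$ therefore extends to every disc of radius $\rho$ centred on $\R$. These extensions agree on overlaps, so $\tau$ is holomorphic in $S_\rho$.

Let $b<\rho$. As $|x|\to\infty$ we have $q(x+\cdot,t)\to0$ in $L^2_{\rm loc}$. By Corollary \ref{compact}, $q(\cdot,t)$ is holomorphic and bounded in $S_b$ outside a bounded set. Hence $\tau$ has finitely many zeros in $S_b$.

Let $b_*$ be the minimum of $\rho$ and the distance from the zeros to $\R$. Each zero of $\tau$ is a pole of $u$, so $\sigma(t)\le b_*$. For $b<b_*$, the function $q(\cdot,t)$ is holomorphic and bounded in $S_b$, so $\sigma(t)\ge b$ by Corollary \ref{upgrade}. This proves Theorem \ref{mero}.

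\subsection{The uniform strip}
Put $D=1+\norm{u_0}_{G^{\sigma_0,s}}$ and $b=\sigma_0/2$. Here constants $C$ depend only on $\sigma_0$ and $s$. At time zero, \eqref{embedding} gives $N_2(b)+N_\infty(b)\le CD$. Hence $\kappa^2\le CD$, and by \eqref{L2est} the bound \eqref{Ibound} holds with $B=e^{C\sqrt D}$. At every time, Corollary \ref{Rdecay} then yields
\[
\int_0^\infty k^2e^{2bk}R(k^2)^2\,dk\le e^{C\sqrt D}.
\]
Let $r=\varepsilon D^{-1/2}$ with $\varepsilon\le\min\{1,b/4\}$. We split the integral in \eqref{hyp} at $k=1/r$, using $R\le1$ on the first part and Cauchy-Schwarz on the second:
\[
r^2\int_0^\infty ke^{2rk}R(k^2)\,dk\le\frac{e^2}2+b^{-1/2}\exp\Big(C\sqrt D-\frac{b\sqrt D}{2\varepsilon}\Big).
\]
If $\varepsilon=\varepsilon(\sigma_0,s)$ is small enough, then the last term and $r\kappa$ are at most $1$. So \eqref{hyp} holds with $\Lambda=6$ for all $q(x+\cdot,t)$.

By Theorem \ref{tau}, the tau functions of these potentials are bounded by an absolute constant for $|z|\le r/2$, and they equal $1$ at the origin. So there is an absolute constant $c_0\in(0,1/4)$ such that they stay within $1/2$ of $1$ for $|z|\le2c_0r$. By Cauchy's estimates, $|q(z,t)|\le Cr^{-2}$ for all $z\in S_{c_0r}$ and $t\in\R$.

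Corollary \ref{upgrade} now bounds $u(t)$ in $G^{c_0r/2,s}$ uniformly in $t$. Since $u\in C(\R,L^2)$, splitting into low and high frequencies shows that $u\in C(\R,G^{c_0r/4,s})$. This proves Theorem \ref{uniform} with $c=c_0\varepsilon/4$. The optimality of the exponent is shown in Remark \ref{examples}.

\begin{rem}
For small data the loss of radius is small: given $\sigma<\sigma_0$, the solution is bounded in $G^{\sigma,s}$ on $\R$ if $\norm{u_0}_{G^{\sigma_0,s}}$ is small enough. Indeed, fix $\sigma<b<r<\sigma_0$. For data in the unit ball, \eqref{L2est} and Corollary \ref{Rdecay} give \eqref{hyp} with a fixed $\Lambda$. If the data tend to zero, then the solutions tend to zero in $L^2$ uniformly in time. We can therefore apply Corollary \ref{compact} with $Q=0$, followed by Corollary \ref{upgrade}.
\end{rem}

\section{Proof of Theorem \ref{profiles}}\label{profsec}

Let $q=-u/6$ and $d_n=|x_n|+|t_n|$. The Sobolev norms of $q(\cdot,t)$ are bounded, so after passing to a subsequence there is a potential $Q$ such that
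\[
q_n:=q(x_n+\cdot,t_n)\to Q\quad\text{in }C^\infty_{\rm loc},\qquad(x_n,t_n)/d_n\to(\hat x,\hat t)\ne(0,0).
\]
Write $m_{\pm,0}$, $M_0$ for the Weyl functions at $(x,t)=(0,0)$, and $m_{\pm,n}$, $M_n$ for those at $(x_n,t_n)$. Let $\psi_\pm(x,t,\lambda)$ solve \eqref{lax} with $\Psi(0,0)=(1,\pm m_{\pm,0})$. For $\lambda\notin[0,\infty)$ let $k=\sqrt\lambda$ with $\im k>0$, and define the harmonic function
\[
h(\lambda)=\im(k\hat x+4k^3\hat t).
\]
Replacing $x_n$ by $x_n+x$ translates $Q$ and does not change $h$.

\begin{lem}\label{growth}
If $\lambda\notin\R$, then $d_n^{-1}\log|\psi_\pm(x_n,t_n,\lambda)|\to\mp h(\lambda)$.
\end{lem}

\begin{proof}
By \eqref{lax}, the function $\varphi=\log\psi_\pm\mp i(kx+4k^3t)$ satisfies
\[
\varphi_x=\pm(m_\pm-ik),\qquad\varphi_t=\pm4\lambda(m_\pm-ik)\pm2qm_\pm-q_x.
\]
The translates $q(x+\cdot,t)$ are uniformly bounded and precompact in $C^\infty_{\rm loc}$. By Lemma \ref{weyl}(2), $\nabla\varphi(x,t)$ is a continuous function of the translate, and it vanishes for the zero potential. So $\nabla\varphi$ is bounded, and given $\varepsilon>0$ there are $Y,\delta>0$ such that
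\[
|\nabla\varphi(x,t)|\le\varepsilon\qquad\text{whenever}\quad\int_{x-Y}^{x+Y}q(y,t)^2\,dy<\delta.
\]
For each $t$, the set of $x$ where the last condition fails has measure at most $2YI_0/\delta$. Hence for large $l$ the average $l^{-1}\int_x^{x+l}\varphi(y,t)\,dy$ has gradient at most $2\varepsilon$ everywhere. It differs from $\varphi$ by at most $Cl$. Thus $\varphi(x,t)=o(|x|+|t|)$.
\end{proof}

\begin{lem}\label{reflectionless}
For each $x\in\R$, the function $M_Q$ associated with $Q$ satisfies $\arg M_Q(x,\lambda)=\pi/2$ for a.e.\ $\lambda>0$.
\end{lem}

\begin{proof}
We may take $x=0$. It suffices to work near a point $\lambda_0>0$ with $\hat x+12\lambda_0\hat t\ne0$, since this excludes at most one point. We assume that the sign is positive; otherwise the roles of $+$ and $-$ are interchanged. Since
\[
h=\im k\,\big(\hat x+4\hat t\,(3(\re k)^2-(\im k)^2)\big),
\]
there is a half-disc $\Omega\subset\C_+$ centred at $\lambda_0$, with closed diameter $J\subset(0,\infty)$ and open arc $\Gamma$, such that $h>0$ on $\Gamma$. Let $\Omega'$ be the concentric half-disc of half the radius, and $J'$ its diameter. Below, $\psi_\pm$ are evaluated at $(x_n,t_n)$, and $F_n=\psi_+/\psi_-$.

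\emph{Step 1: identities on the real axis.} By Lemma \ref{trace}, $\ell\in L^1(J)$. In particular $\im m_{\pm,0}>0$ a.e.\ on $J$. For real $\lambda$ the functions $\overline{\psi_\pm}$ also solve \eqref{lax}, and the constancy of Wronskians gives
\begin{equation}\label{wronskian}
M_n=\frac{M_0}{\psi_+\psi_-},\qquad\overline{m_{+,n}}+m_{-,n}=\frac{\overline{m_{+,0}}+m_{-,0}}{\overline{\psi_+}\,\psi_-},\qquad\im m_{\pm,n}=\frac{\im m_{\pm,0}}{|\psi_\pm|^2}.
\end{equation}
The first identity holds in $\C_+$ as well. We see that $\ell$ is the same at $(x_n,t_n)$ as at $(0,0)$. Since $|M|\ge\im m_++\im m_-$, formula \eqref{Rdef} shows that the ratios $\im m_\pm/\im m_\mp$ are at most $4e^\ell$. Therefore
\begin{equation}\label{Fbound}
|F_n|=\left(\frac{\im m_{+,0}}{\im m_{-,0}}\cdot\frac{\im m_{-,n}}{\im m_{+,n}}\right)^{1/2}\le4e^\ell\qquad\text{a.e.\ on }J.
\end{equation}
Setting $Z_n=(\overline{m_{+,n}}+m_{-,n})/\im m_{+,n}$, and likewise $Z_0$, we also have
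\begin{equation}\label{Z}
Z_n=Z_0F_n,\qquad\im Z_n>-1,\qquad\arg M_n=\arg(2i+Z_n).
\end{equation}

\emph{Step 2: a bound in $\Omega'$.} By \eqref{wronskian},
\[
F_n=\left(\frac{\psi_+}{m_{+,0}+i}\right)^2\frac{(m_{+,0}+i)^2M_n}{M_0}.
\]
The first factor is holomorphic in $\Omega$ and bounded by $Ce^{Cd_n}$, by \eqref{gronwall}. The others are powers of Herglotz functions. By Lemma \ref{herglotz}(1), $\log|F_n|$ is thus at most the Poisson integral of its values on $\partial\Omega$. A Herglotz function obeys $|\Phi(\zeta)|\le C|\Phi(i)|/\im\zeta$ on $\Gamma$, and $M_n(i)$ is bounded. So
\[
\log|F_n(\zeta)|\le Cd_n+C|\log\im\zeta|\qquad\text{on }\Gamma.
\]
By Lemma \ref{growth}, $d_n^{-1}\log|F_n|\to-2h<0$ pointwise on $\Gamma$. Dominated convergence and Fatou's lemma give, for large $n$,
\[
\int_\Gamma\log^+|F_n(\zeta)|\im\zeta\,|d\zeta|=o(d_n),\qquad\int_\Gamma\log^-|F_n(\zeta)|\im\zeta\,|d\zeta|\ge cd_n.
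\]
The Poisson kernel of $\Omega$, obtained from that of the disc by reflection, is comparable to $\im\lambda\im\zeta$ uniformly for $\lambda\in\Omega'$ and $\zeta\in\Gamma$. So for large $n$ the arc contributes at most $-c'd_n\im\lambda$ to the Poisson integral.

Let $\Theta$ be holomorphic in $\Omega$, with $\log|\Theta|$ the Poisson integral of the function equal to $\log(4e^\ell)$ on $J$ and to $0$ on $\Gamma$. By \eqref{Fbound}, the quotient $V_n=F_n/\Theta$ satisfies
\[
|V_n(\lambda)|\le e^{-c'd_n\im\lambda}\qquad\text{in }\Omega'.
\]
For each $j\ge1$ the holomorphic functions $V_n^j$ are therefore bounded by $1$ and tend to zero in $\Omega'$. By Green's formula their boundary values tend to zero in distributions on $J'$, and hence weak-$*$ in $L^\infty(J')$.

\emph{Step 3: conclusion.} Let $E\subset J'$ be any measurable set on which $|Z_0\Theta|$ is bounded, say by $B$. By \eqref{Z} and Step 2,
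\[
\int_EZ_n^j\,d\lambda=\int_E(Z_0\Theta)^jV_n^j\,d\lambda\to0\qquad\text{for all }j\ge1.
\]
On $E$ the values of $Z_n$ lie in the compact convex set $\{|Z|\le B,\ \im Z\ge-1\}$, which contains $0$. On this set $\log(2i+Z)$ is a uniform limit of polynomials, by Runge's theorem. Consequently $\int_E\arg M_n\to|E|\arg(2i)$. On the other hand, $\int_E\arg M_n\to\int_E\arg M_Q$ by Lemmas \ref{weyl}(2) and \ref{herglotz}(2). As $E$ is arbitrary and $Z_0\Theta$ is finite a.e., the lemma follows.
\end{proof}

\begin{lem}\label{oneeig}
If $-\mu^2<0$ is an eigenvalue of $L_Q$, then it is an eigenvalue of $L_{q(\cdot,0)}$, and $\hat x=4\mu^2\hat t$. In particular, $L_Q$ has at most one negative eigenvalue.
\end{lem}

\begin{proof}
The operators $L_{q_n}$ all have the spectrum of $L_{q(\cdot,0)}$, and they converge to $L_Q$ in the strong resolvent sense. So $-\mu^2$ is an isolated point of that spectrum, and the corresponding rank one projections converge strongly to a nonzero projection. Let $\phi(x,t)$ be the normalized eigenfunction, evolved by \eqref{lax}. It follows that $\phi(x_n+\cdot,t_n)$ does not tend weakly to zero.

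Suppose that $h(-\mu^2)=\mu(\hat x-4\mu^2\hat t)$ is positive. If $m_{+,0}$ has a pole at $-\mu^2$, multiply $\psi_+$ by $\lambda+\mu^2$. In either case we obtain a solution of \eqref{lax} which is holomorphic in $\lambda$ on a small closed disc about $-\mu^2$, and which at the centre is a nonzero multiple of $\phi$. At $(x_n,t_n)$ it is bounded by $Ce^{Cd_n}$ on the disc. The sub-mean value inequality, Fatou's lemma and Lemma \ref{growth} now give
\[
\limsup_{n\to\infty}d_n^{-1}\log|\phi(x_n,t_n)|\le-h(-\mu^2)<0.
\]
The same holds with $x_n+x$ in place of $x_n$. So $\phi(x_n+\cdot,t_n)$ tends to zero pointwise, hence weakly in $L^2$, a contradiction. If $h(-\mu^2)<0$, we argue with $\psi_-$ instead.
\end{proof}

We can now identify $Q$. Let $-\mu^2$ be the negative eigenvalue of $L_Q$, with $\mu=0$ if there is none. Fix $x$ and put $g=-1/M_Q(x,\cdot)$. On the negative axis, $g$ is real, positive below $-\mu^2$, and increasing away from its only possible pole at $-\mu^2$. So there is a $\beta=\beta(x)\in[0,\mu]$ such that $\arg g=\pi$ on $(-\mu^2,-\beta^2)$ and $\arg g=0$ a.e.\ on the rest of the negative axis. On the positive axis, $\arg g=\pi/2$ by Lemma \ref{reflectionless}. Lemma \ref{herglotz}(3) with $\Phi_0=1/(2p)$ gives
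\[
2p\,g(-p^2)=\frac{p^2-\beta^2}{p^2-\mu^2}=1+\frac{\mu^2-\beta^2}{p^2}+\frac{\mu^2(\mu^2-\beta^2)}{p^4}+\cdots,
\]
whereas \eqref{Mexp} gives
\[
2p\,g(-p^2)\sim1-\frac Q{2p^2}+\frac{3Q^2-Q''}{8p^4}+\cdots.
\]
Hence $Q=-2(\mu^2-\beta^2)\le0$ and $Q''=3Q^2+4\mu^2Q$. If $\mu=0$, then $Q=0$. If $\mu>0$, then $Q\ne0$, and since $Q$ decays, $(Q')^2=2Q^3+4\mu^2Q^2$. Thus $Q=-2\mu^2\sech^2(\mu(x-x_*))$ for some $x_*$. Lemma \ref{oneeig} supplies the remaining assertions of Theorem \ref{profiles}.

\section{Proof of Theorem \ref{limit}}\label{limitsec}

\subsection{The lower bound}
Fix $\sigma<b<r<\sigma_\infty$. By Theorem \ref{mero}, $q(\cdot,t)$ is meromorphic in $S_r$. We claim that there are $T$ and $K$ such that
\[
|q(z,t)|\le K\qquad\text{for }z\in S_b,\ |t|\ge T.
\]
Otherwise there are $|t_n|\to\infty$ and $x_n+iy_n\in S_b$ with $|q(x_n+iy_n,t_n)|\ge n$, the value $\infty$ being allowed. By Theorem \ref{profiles}, a subsequence of $q(x_n+\cdot,t_n)$ converges to a potential $Q$ which is zero or a soliton with $\mu\le\kappa$. In either case $Q$ is holomorphic in $S_{\pi/(2\kappa)}$, hence in $|z|<r$. By \eqref{orbit} and Corollary \ref{compact}, the subsequence is eventually bounded in $|z|\le b$, a contradiction.

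Corollary \ref{upgrade} now bounds $\norm{u(t)}_{G^{\sigma,s}}$ uniformly for $|t|\ge T$. In particular $\liminf_{|t|\to\infty}\sigma(t)\ge\sigma_\infty$.

\subsection{The upper bound}
Since $\sigma(t)\le\rho$, we may assume that $\pi/(2\kappa)<r<\rho$ for some $r$. Then $\kappa>0$. Let $|t_n|\to\infty$, and let $\phi(\cdot,t)$ be the normalized ground state. From
\[
\kappa^2\le\int|q|\phi^2\,dx\le I_0^{1/2}\norm{\phi(\cdot,t)}_{L^\infty}
\]
we see that there are points $x_n$ at which $|\phi(x_n,t_n)|$ is bounded away from zero. The functions $\phi(x_n+\cdot,t_n)$ are bounded in $H^2$. Along a subsequence, $q(x_n+\cdot,t_n)$ converges to some $Q$, and $\phi(x_n+\cdot,t_n)$ converges locally uniformly to a nonzero eigenfunction of $L_Q$ with eigenvalue $-\kappa^2$. By section \ref{profsec}, $Q$ is a soliton with $\mu=\kappa$.

After shifting $x_n$ by a constant we have $Q=-2\kappa^2\sech^2(\kappa x)$, so $\tau_Q(z)=\cosh(\kappa z)$. This vanishes at $i\pi/(2\kappa)$, which lies in the disc $|z|<r$. By Corollary \ref{compact} and Hurwitz's theorem, $q(x_n+\cdot,t_n)$ has poles converging to that point. Thus $\limsup\sigma(t_n)\le\pi/(2\kappa)$ along the subsequence. Since the sequence $t_n$ was arbitrary, Theorem \ref{limit} is proved.

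\begin{rem}\label{examples}
Let $u_0=ae^{-x^2}$ with $a\in\R$. This datum lies in every $G^{\sigma_0,s}$, so $\rho=\infty$ and $\sigma(t)\to\pi/(2\kappa)$. Testing $L_q$ on a fixed function shows that $\kappa^2\ge ca$ for large positive $a$. Thus
\[
\lim_{t\to\pm\infty}\sigma(t)\le Ca^{-1/2}\le C_{\sigma_0,s}\norm{u_0}_{G^{\sigma_0,s}}^{-1/2}.
\]
This shows that the exponent in Theorem \ref{uniform} is optimal. It also shows that for any $\sigma_0$ and $s$ there are solutions which start in $G^{\sigma_0,s}$ and lie outside it for all large $|t|$. For $a<0$, by contrast, $\kappa=0$ and $\sigma(t)\to\infty$.
\end{rem}

\end{document}
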